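\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Spectral triples in a prescribed representation]{Spectral triples in a prescribed representation, beyond AF C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonescu and Christensen showed that an AF C*-algebra, acting on the GNS space of a faithful state, has Dirac operators which induce the weak*-topology on the state space and whose eigenvalues grow as fast as one wishes. We prove the same for all infinite dimensional separable unital C*-algebras of locally finite decomposition rank. We also determine exactly which representations, and which algebras, allow arbitrarily fast growth. The algebras are the inner quasidiagonal ones. If the eigenspaces of a metric Dirac operator are kept fixed, only AF algebras allow it, as Connes suggested.

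The metric property comes from a general perturbation theorem. If the algebra contains no nonzero compact operator, or is nuclear and has a separating vector, then every Dirac operator can be made to induce the weak*-topology by adding an operator of arbitrarily slow growth.
\end{abstract}

\maketitle

\section{Introduction}

In Connes' noncommutative geometry, distances are measured by means of commutators \cite{Co2}. On a compact spin manifold the Lipschitz constant of a function is the norm of its commutator with the Dirac operator, and this description makes sense for any algebra of operators.

Throughout, $H$ is a separable infinite dimensional Hilbert space and $\CA\subset B(H)$ is a separable C*-algebra containing $I$. For a self-adjoint operator $D$ and $\xi,\eta\in\dom D$ we define a bounded functional on $\CA$ by
\[
\partial^D_{\xi,\eta}(a)=(a\xi,D\eta)-(aD\xi,\eta).
\]
Let $L_D(a)$ be the supremum of $|\partial^D_{\xi,\eta}(a)|$ over unit vectors. We call $a$ \emph{Lipschitz} if $L_D(a)<\infty$.

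\begin{Definition}
$D$ is a \emph{Dirac operator} for $\CA$, and $(\CA,H,D)$ is a \emph{spectral triple}, if $D$ has compact resolvent and the Lipschitz elements are dense in $\CA$. The eigenvalues of $|D|$, with multiplicity, are denoted $\lambda_1(D)\le\lambda_2(D)\le\dots$. We call $D$ \emph{$p$-summable} if $\sum(1+\lambda_n(D))^{-p}<\infty$, and \emph{metric} if
\[
d(\phi,\psi)=\sup\{|\phi(a)-\psi(a)|: a\in\CA,\ L_D(a)\le1\}
\]
is a metric for the weak*-topology on the state space.
\end{Definition}

The supremum runs over all of $\CA$, not over a preferred subalgebra. We use the following standard facts, see \cite[Section 3.2]{BR}. An element $a$ is Lipschitz exactly when it preserves $\dom D$ and $[D,a]$ is bounded. Then $L_D(a)=\|[D,a]\|$ and $\|e^{isD}ae^{-isD}-a\|\le|s|L_D(a)$. The Lipschitz elements form a *-algebra, and $L_D(f(a))\le C_fL_D(a)$ for $a=a^*$ and $f\in C_c^\infty(\IR)$. The criterion of Rieffel \cite{Ri} and Pavlovi\'c \cite{Pav} will be used in the following form.

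\begin{Theorem}\label{crit}
A Dirac operator $D$ is metric if and only if $L_D$ vanishes only on $\IC I$ and the set
\[
\CD(D)=\{a=a^*\in\CA:\|a\|\le1,\ L_D(a)\le1\}
\]
is precompact.
\end{Theorem}

The usual condition is that $\{L_D\le1\}$ be precompact in $\CA/\IC I$, and to deduce it from ours only boundedness has to be checked. If that failed, there would be self-adjoint $a_n$ with $\|a_n\|=\dist(a_n,\IC I)=1$ and $L_D(a_n)\to0$. By lower semicontinuity $L_D$ would vanish at a non-scalar limit point.

The main theorem of Antonescu and Christensen \cite[Theorem 2.1]{AC} concerns an AF algebra with a cyclic and separating vector. It gives, on that Hilbert space, a metric Dirac operator which is $p$-summable for a prescribed $p>0$. The proof shows that the eigenvalues may be increased at will. Connes suggested that only AF algebras have this freedom. This is confirmed in \cite[Theorem 2.3]{AC} when the eigenspaces are fixed, one of them contains a separating vector, and one dense set is Lipschitz for all choices of eigenvalues.

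Later work recovered parts of the theorem for other algebras. Christensen and Ivan \cite{CI} obtained the metric property and summability for all $p$ for commutative algebras, in specially chosen atomic representations. Skalski and Zacharias \cite{SZ} constructed Dirac operators in every quasidiagonal representation, with control of neither the summability nor the metric. Bassi and D\k{a}browski \cite{BD} adapted the AF construction to the Jiang--Su algebra, and their triples are not finitely summable. On the other side, Connes \cite{Co2} and Voiculescu \cite{Vo2} found obstructions to finite summability.

We keep the representation fixed and treat the metric and the growth separately. In Section 2 we show that any Dirac operator becomes metric after a perturbation of arbitrarily slow growth, under a hypothesis on the compact operators in $\CA$ which always holds in the setting of \cite{AC} (Theorem \ref{pert}). The metric property thus puts no restriction on the leading asymptotics of the eigenvalues.

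In Section 3 we show that arbitrarily fast growth is possible on $H$ exactly when $\CA$ is close in norm to finite dimensional algebras on large projections of $\CA''$ (Theorem \ref{main}). We also prove Connes' conjecture for fixed eigenspaces of a metric Dirac operator, with no separating vector and no common dense set (Theorem \ref{AF}).

In Section 4 we verify the approximation property in all representations of algebras of locally finite decomposition rank. This extends the existence theorem of \cite{AC}, for every faithful state, to all approximately subhomogeneous algebras (Theorem \ref{dr}). Among these are the commutative algebras, the irrational rotation algebras and the Jiang--Su algebra. Finally, in Section 5 the representation may vary. The algebras with $p$-summable metric triples for all $p>0$ are then exactly the inner quasidiagonal algebras of Blackadar and Kirchberg (Theorem \ref{iqd}).

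\section{Perturbations of a Dirac operator}

Let $\CJ$ be the ideal of compact operators in $\CA$. Some condition on $\CJ$ is needed: if $\CA$ contains all compact operators, it contains the eigenprojections of every Dirac operator, and none is metric.

\begin{Definition}
$\CA$ is \emph{admissible} on $H$ if $\CJ$ is zero or a $c_0$-direct sum of full matrix algebras, and $\CA\to\CA/\CJ$ has a unital completely positive right inverse.
\end{Definition}

This holds if $\CJ=0$. It also holds if $\CA$ is nuclear and has a separating vector. In that case the right inverse exists by the Choi--Effros lifting theorem \cite{CE}. Moreover $\CJ$ is a direct sum of algebras $K(H_i)\otimes I$ acting on spaces $H_i\otimes\IC^{m_i}$ with $m_i<\infty$, and a separating vector forces $\dim H_i\le m_i$.

In this section $\CA$ is admissible and $z_1,z_2,\dots$ are the units of the summands of $\CJ$. They are central projections of finite rank. If there are finitely many, conditions on $i\to\infty$ are void. For any Dirac operator $D$ we have $z_i=f(b)$, where $b=b^*$ is Lipschitz, $\|b-z_i\|<1/4$ and $f$ is a suitable smooth function. So $z_i$ is Lipschitz and $z_iH\subset\dom D$.

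We write $\omega_\xi$ for the state of a unit vector $\xi$, and $\eta\otimes\overline\xi$ for the operator $\zeta\mapsto(\zeta,\xi)\eta$. The first lemma uses the familiar averaging of projections along a filtration, compare \cite{Vo2}.

\begin{Lemma}\label{T}
Let $F\subset\CA$ be a finite set of self-adjoint contractions, $\delta>0$ and $\phi$ a state. There are a weak*-open $U\ni\phi$ and $x_1,\dots,x_r\in\CA$ such that, whenever $\omega_\xi,\omega_\eta\in U$, the operator $T=\sum x_i\eta\otimes\overline{x_i\xi}$ satisfies
\[
\|T\|<2,\quad\|T\xi-\eta\|<\delta,\quad\|T^*\eta-\xi\|<\delta,\quad\|[T,a]\|<\delta\quad(a\in F).
\]
\end{Lemma}

\begin{proof}
Work first in the GNS representation of $\phi$, with cyclic vector $\Omega$. Let $E_k$ project onto the span of the vectors $w\Omega$, where $w$ is a word in $F$ of length at most $k$, and let $E_{-1}=0$. For $a\in F$,
\[
(I-E_k)aE_k=(E_{k+1}-E_k)a(E_k-E_{k-1}).
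\]
Hence the positive contraction $t=\frac1N\sum_{k=0}^{N-1}E_k$ satisfies $\|[t,a]\|\le2/N$ and $t\Omega=\Omega$. Take $N>2/\delta$ and write $t=\sum x_i\Omega\otimes\overline{x_i\Omega}$.

In any representation, an operator $\sum y_i\eta\otimes\overline{y_i'\xi}$ has norm $\|G^{1/2}G'^{1/2}\|$, where $G$ and $G'$ are the Gram matrices of $(y_i\eta)$ and $(y'_i\xi)$. Also $T\xi-\eta=(\sum\omega_\xi(x_i^*)x_i-I)\eta$, and similarly for $T^*$. So all the norms in the statement are weak*-continuous functions of $(\omega_\xi,\omega_\eta)$ which do not depend on the representation. The inequalities hold at $(\phi,\phi)$, hence near it.
\end{proof}

We shall add multiples of such operators to $D$. The difficulty is that $[D,a]$ might cancel the new commutator. The next lemma provides vectors on which the contribution of $D$ is bounded uniformly over the unit ball of $\CA$.

\begin{Lemma}\label{vectors}
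Let $D$ be a Dirac operator and let $U',U''$ be weak*-open sets of states, each containing a pure state which vanishes on $\CJ$. There are weakly null sequences of unit vectors $\xi_j,\eta_j\in\dom D$ with
\[
\omega_{\xi_j}\in U',\qquad\omega_{\eta_j}\in U'',\qquad\sup_j\|\partial^D_{\xi_j,\eta_j}\|<\infty .
\]
\end{Lemma}

\begin{proof}
Let $\phi\in U'$ be pure and zero on $\CJ$. Let $(x_n)$ be dense in the unit ball of its left kernel $\mathcal L$, and put $b=\sum2^{-n}x_n^*x_n$. Since $\ker\phi=\mathcal L+\mathcal L^*$, no other state vanishes at $b$. By compactness there is $\gamma>0$ such that every state with $\omega(b)\le3\gamma$ lies in $U'$. Take a self-adjoint Lipschitz $b'$ with $\|b-b'\|<\gamma$. Put $h=f(b')$, where $f\in C_c^\infty(-2\gamma,2\gamma)$ is real and equals $1$ on $[-\gamma,\gamma]$. Then $h$ is Lipschitz, and all unit vectors in $hH$ give states in $U'$. It is not compact, because $0$ is in the essential spectrum of $b$. Construct $k$ from $U''$ in the same way. We shall take $\xi_j\in hH$ and $\eta_j\in kH$.

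Suppose first that $hz_i\ne0$ for infinitely many $i$ and $kz_l\neq0$ for infinitely many $l$. For unit vectors $\xi\in hz_iH$ and $\eta\in kz_lH$ we have $\|\partial^D_{\xi,\eta}\|\le2\|z_lDz_i\|$. This tends to $0$ as $l\to\infty$ with $i$ fixed, and the lemma follows.

Otherwise, after multiplication by some $I-z_1-\dots-z_N$, one of $h,k$ annihilates $\CJ$. Then $k\CA h$ contains no nonzero compact operator. If $k\CA h=0$, then for $v,w\in\dom D$
\[
\partial^D_{hv,kw}(a)=(ahv,[D,k]w)-(a[D,h]v,kw).
\]
Choose weakly null unit vectors $v_j,w_j\in\dom D$ with $\|hv_j\|$ and $\|kw_j\|$ bounded below, and normalize $hv_j$ and $kw_j$.

If $k\CA h\ne0$, there is a Lipschitz $x$ such that $y=kxh$ is not compact. Let $g$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. For $r>0$ put
\[
y_r=\int rg(rs)\,e^{isD}ye^{-isD}\,ds,
\]
so that $\|y-y_r\|=O(1/r)$. Let $E_m$, $m\in\mathbb Z$, be the spectral projection of $D$ for $[mr,(m+1)r)$. The operator $y_r$ is tridiagonal for these finite rank projections. So the essential norm of $y$ is at most
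\[
4\|y-y_r\|+3\limsup_{|m|\to\infty}\|yE_m\|.
\]
Fix $r$ so large that the limit superior must be positive. We obtain orthonormal vectors $v_j$ and reals $t_j$ with $\|(D-t_j)v_j\|\le r$ and $\inf\|yv_j\|>0$. Normalize $y^*yv_j$ and $yv_j$ to get $\xi_j$ and $\eta_j$. Since $y$ is Lipschitz, $(D-t_j)\xi_j$ and $(D-t_j)\eta_j$ are bounded. As $\partial^D=\partial^{D-t_j}$, we are done.
\end{proof}

We can now prove the main result of this section. The pieces of the perturbation are placed successively further out in $H$, as in the proof of Voiculescu's Weyl--von Neumann theorem \cite{Vo1}.

\begin{Theorem}\label{pert}
Let $\CA$ be admissible on $H$, let $D$ be a Dirac operator, and let $\rho:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There is a symmetric operator $X$ on $\dom D$ such that
\begin{itemize}
\item[(i)] $D+X$ is a metric Dirac operator for $\CA$;
\item[(ii)] $\|X\xi\|\le\|\rho(|D|)\xi\|$ whenever both sides are defined, and
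\[
|\lambda_n(D+X)-\lambda_n(D)|\le\rho(\lambda_n(D))\quad\text{for all }n.
\]
\end{itemize}
Any given countable set of Lipschitz elements for $D$ can be kept Lipschitz for $D+X$.
\end{Theorem}

\begin{proof}
Replace $\rho$ first by $\min\{\rho(t),\frac{1+t}2\}$ and then by $\inf_{s\ge0}\rho(s)\max\{1,\frac{1+t}{1+s}\}$. We may thus assume that $\rho(t)/(1+t)$ is nonincreasing and at most $1/2$. Put $R=\rho(|D|)$, so $R^{-1}$ is compact.

Suppose $X$ is symmetric and $\|X\xi\|\le\|R\xi\|$. By the Kato--Rellich theorem $D+X$ is self-adjoint on $\dom D$, and so has compact resolvent. Write $\lambda=\lambda_n(D)$. A unit vector in the span of the first $n$ eigenvectors of $|D|$ has $\|(D+X)\xi\|\le\lambda+\rho(\lambda)$. A unit vector orthogonal to the first $n-1$ has $\|R\xi\|\le\frac{\rho(\lambda)}{1+\lambda}(1+\|D\xi\|)$, hence $\|(D+X)\xi\|\ge\lambda-\rho(\lambda)$. The eigenvalue estimate follows by the min-max principle.

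Fix self-adjoint Lipschitz contractions $a_1,a_2,\dots$ whose span is dense and contains the given countable set. We construct $X=X'+X''$, where $X'$ deals with $\CJ$ and $X''$ with $\CA/\CJ$. If $\CJ=0$, omit Steps 1 and 4 and put $X'=C=0$.

\smallskip\noindent\emph{Step 1: construction of $X'$.}
Let $\Lambda:\CA\to\CA$ be the quotient map followed by its right inverse. For $a=a^*$ the element $\Lambda(a^2)-\Lambda(a)a-a\Lambda(a)+a^2$ lies in $\CJ$. Let $\eps_i(a)^2$ be the norm of its product with $z_i$. Then $\eps_i(a)\to0$.

The map $a\mapsto\Lambda(a)|z_iH$ is unital, completely positive, matrix valued and zero on $\CJ$. By the matrix form of Glimm's lemma \cite[Section II.5]{Da}, such a map is the pointwise limit of maps $a\mapsto V^*aV$ along a weakly null sequence of isometries $V:z_iH\to H$. Extend these by zero to $H$. Expanding $(aV-Va)^*(aV-Va)$ shows that $\|[V,a]\|\to\eps_i(a)$. By a change which tends to $0$ in norm, the ranges can be made orthogonal to any given finite dimensional space.

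Choose $M_i>0$ tending to infinity so slowly that
\[
\sup_iM_i\eps_i(a_l)<\infty\ \text{ for each }l,\qquad\Big\|\sum_iM_iz_iR^{-1}\Big\|\le\frac14 .
\]
The second condition can be met because $\|\sum_{i>n}z_iR^{-1}\|\to0$. Put $\theta_i=\min\{1/16,M_i^{-1/2}\}$ and $\gamma_i=\theta_iM_i$. Then $\gamma_i\to\infty$, so $C=\sum\gamma_i^{-1}z_i$ is compact. Choose $N_i\ge i$ such that, with $Y_i=\sum_{l>N_i}z_l$,
\[
\|Y_iDz_i\|\le\gamma_i,\qquad M_l\ge2M_i\ \text{ and }\ \theta_l\le\theta_i/2\quad(l>N_i).
\]
Now choose isometries $V_i:z_iH\to H$ successively. We require $V_iH$ to be orthogonal to $z_lH$ for $l\le N_i$, and to $a_l^eV_{i'}H$ for $l\le i$, $i'<i$ and $e=0,1,2$. We also require
\begin{gather*}
\|V_i^*Dz_i\|\le\gamma_i,\qquad M_i\|V_i^*R^{-1}\|\le2^{-i-2},\\
M_i\|[V_i,a_l]\|\le M_i\eps_i(a_l)+1\quad(l\le i).
\end{gather*}
The series $X'=\sum M_i(V_i+V_i^*)$ converges on $\dom R$, and $\|X'\xi\|\le\frac12\|R\xi\|$. For fixed $l$, the operators $M_i[V_i,a_l]$ with $i\ge l$ are uniformly bounded and have orthogonal initial spaces and orthogonal ranges. So each $a_l$ is Lipschitz for $D+X'$, which is therefore a Dirac operator.

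\smallskip\noindent\emph{Step 2: construction of $X''$.}
For $n\ge2$ cover the state space by a finite family $\CU_n$ of open sets given by Lemma \ref{T} for $\{a_1,\dots,a_n\}$ and $\delta_n=1/n$. Let $\CU_1$ consist of the whole state space, with $T=\eta\otimes\overline\xi$ and $\delta_1=0$. In every case
\[
\|T\xi-\eta\|\le\delta_n,\qquad\|T^*\eta-\xi\|\le\delta_n,\qquad n\|[T,a_l]\|\le4l\ \text{ for all }l.
\]
Fix a countable base for the state space. A \emph{test} consists of $n$, a set $U\in\CU_n$, and basic open sets $U',U''\subset U$, each containing a pure state which vanishes on $\CJ$. For each test take $\xi_j,\eta_j$ from Lemma \ref{vectors}, applied to $D+X'$, and form the operators $T_j$ belonging to $U$. Both $T_j$ and $T_j^*$ tend strongly to $0$. Passing to a subsequence, we may assume that the following weak*-limits exist in $\CA^*$:
\begin{gather*}
\partial^{D+X'}_{\xi_j,\eta_j}\to\partial,\qquad\omega_{\xi_j}\to\omega',\qquad\omega_{\eta_j}\to\omega'',\\
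([T_j,\cdot\,]\xi_j,\eta_j)\to\alpha,\qquad([T_j^*,\cdot\,]\xi_j,\eta_j)\to\beta.
\end{gather*}

List the pairs consisting of a test and a number $w\in\{\pm1,\pm i\}$, each pair infinitely often. For the $m$th pair choose $j\ge m$, put
\[
X_m=n(wT_j+\overline wT_j^*),
\]
and let $G_m$ project onto the span of $\xi_j,\eta_j$. Write $S_m=X_1+\dots+X_m$ and $S_0=0$. If $j$ is large enough, then
\begin{gather*}
\|X_mR^{-1}\|\le2^{-m-1},\qquad\|X_mC\|\le2^{-m},\\
\|X_mG_{m'}\|+\|X_{m'}G_m\|\le2^{-m}\quad(m'<m),\\
\|[S_m,a_l]\|\le\max\{\|[S_{m-1},a_l]\|,8l\}+2^{-m}\quad(l\le m).
\end{gather*}
For the last line, take a finite rank projection $P$ supporting $[S_{m-1},a_l]$ on both sides. As $j\to\infty$, the operator $[X_m,a_l]$ differs from its compression to $I-P$ by $o(1)$, and its norm is at most $8l$.

The series $X''=\sum X_m$ converges on $\dom R$, and
\[
\|X''\xi\|\le\tfrac12\|R\xi\|,\qquad\|X''z_i\|\le\gamma_i,\qquad\|(X''-X_m)G_m\|\le m2^{-m}.
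\]
Put $D'=D+X'+X''$ and $L=L_{D'}$. Since $\sup_m\|[S_m,a_l]\|<\infty$, we have $L(a_l)<\infty$. So $D'$ is a Dirac operator and (ii) holds. It remains to show that $D'$ is metric.

\smallskip\noindent\emph{Step 3: the quotient.}
Fix a test and $a\in\CA$. Evaluate $\partial^{D'}_{\xi_j,\eta_j}(a)$ along the occurrences of this test with a given $w$. In the limit,
\[
|\partial(a)+nw\alpha(a)+n\overline w\beta(a)|\le L(a).
\]
Multiplying by $\overline w$ and averaging over $w$ gives $n|\alpha(a)|\le L(a)$. Since $([T,a]\xi,\eta)=(a\xi,T^*\eta)-(aT\xi,\eta)$, we have $\|\alpha-(\omega'-\omega'')\|\le2\delta_n$. The states $\omega',\omega''$ lie in the closures of $U',U''$. Letting these sets shrink, we conclude that
\begin{equation}\label{equi}
|\phi(a)-\psi(a)|\le L(a)/n+2\delta_n\|a\|
\end{equation}
for any two pure states of $\CA/\CJ$ which lie in the same member of $\CU_n$. Select one such state from each member that contains any. If two elements of $\CD(D')$ agree within $1/n$ at these finitely many states, their distance in $\CA/\CJ$ is at most $7/n$. So $\CD(D')$ has precompact image in $\CA/\CJ$.

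\smallskip\noindent\emph{Step 4: the ideal.}
We have $X'z_i=M_iV_i+\sum_{l<i}M_lV_l^*z_i$, and both $V_i^*$ and $Y_i$ annihilate the range of the last sum. Hence
\[
\|V_i^*D'z_i-M_iz_i\|\le2\gamma_i,\qquad\|Y_iD'z_i\|\le M_i+2\gamma_i.
\]
Let $k\in\CJ$ with $L(k)<\infty$. Since $V_i^*k=V_i^*kY_i$,
\[
V_i^*[D',k]z_i=(V_i^*D'z_i)k-V_i^*kY_i(Y_iD'z_i),
\]
and therefore
\[
\|kz_i\|\le\|kY_i\|+L(k)/M_i+4\theta_i\|k\|.
\]
Either $kY_i=0$, or $\|kY_i\|=\|kz_l\|$ for some $l>N_i$ and we can apply the inequality to $l$. The error terms are at least halved each time, and $\|kz_l\|\to0$. Thus
\begin{equation}\label{ideal}
\|kz_i\|\le2L(k)/M_i+8\theta_i\|k\|.
\end{equation}
So every bounded subset of $\CJ$ on which $L$ is bounded is precompact.

\smallskip\noindent\emph{Step 5: conclusion.}
If $L(a)=0$, then \eqref{equi} with $n=1$ gives $a=cI+k$ with $k\in\CJ$. By \eqref{ideal}, $\|k\|\le\|k\|/2$, so $a$ is scalar.

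Let $\eps>0$. By Step 3 there is a finite set $F\subset\CD(D')$ such that each $a\in\CD(D')$ is within $\eps$ of some $b\in F$ modulo $\CJ$. Fix a real $f\in C_c^\infty(\IR)$ which vanishes on $[-\eps,\eps]$ and satisfies $|f(t)-t|\le2\eps$ on $[-2,2]$. Then $\|a-b-f(a-b)\|\le2\eps$. The element $f(a-b)$ lies in $\CJ$, has norm at most $\|f\|_\infty$, and satisfies $L(f(a-b))\le2C_f$. By Step 4 it lies in a precompact set independent of $a$. So $\CD(D')$ is precompact, and Theorem \ref{crit} applies.
\end{proof}

\begin{Remark}
With $\rho(t)=\sqrt{1+t}$ we get $\lambda_n(D+X)/\lambda_n(D)\to1$. This applies to every spectral triple over a simple unital algebra, and to Connes' length function triples \cite{Co2} over $C^*_r(G)$ for all infinite countable $G$.

The theorem fails for every bounded $\rho$. Let $C[0,1]$ act diagonally on $\ell^2(\mathbb Q\cap[0,1])$ and let $D$ be diagonal. For bounded $X$ we have $L_{D+X}(a)\le2\|X\|\|a\|$, so $\CD(D+X)$ is not precompact.
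\end{Remark}

\section{Almost AF C*-algebras}

We turn to the growth of the eigenvalues. The following definition is modelled on Popa's local approximation property \cite{Po} and on Lin's tracially AF algebras \cite{Li}. Here the finite dimensional algebra need only lie in the weak closure.

\begin{Definition}\label{almost}
$\CA$ is \emph{almost AF} on $H$ if for all finite sets $F\subset\CA$, $\Xi\subset H$ and all $\eps>0$ there is a finite dimensional *-algebra $\CB\subset\CA''$, with unit $p$, such that
\[
\dist(ap,\CB)<\eps\quad(a\in F),\qquad\|\xi-p\xi\|<\eps\quad(\xi\in\Xi).
\]
\end{Definition}

For $a=a^*$ the approximant $b\in\CB$ can be replaced by its real part, at the cost of a factor $2$. For self-adjoint $a$ and $b=pbp$,
\begin{equation}\label{block}
\|a-b-(I-p)a(I-p)\|=\|(ap-b)+(pa-b)(I-p)\|\le2\|ap-b\|.
\end{equation}

By an \emph{order zero map} we mean a completely positive contraction which preserves orthogonality of positive elements. Its domain $\CS$ will always be finite dimensional. We need two known facts \cite{Lo,WZ}. First, an order zero map into a quotient C*-algebra lifts to an order zero map. Second, an order zero map $\psi$ into a von Neumann algebra $\CN$ has the form $h\theta_0(\cdot)$, where $h=\psi(1)$ commutes with the *-homomorphism $\theta_0:\CS\to\CN$. For $0<t<1$ let $q=1_{[t,1]}(h)$. We call the *-homomorphism $\theta=q\theta_0$ the \emph{cut} of $\psi$ at $t$. It satisfies $\theta(1)=q$, and multiplication by $qh^{-1}$ gives
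\begin{equation}\label{cut}
\|aq-\theta(x)\|\le t^{-1}\|a\psi(1)-\psi(x)\|
\end{equation}
for every operator $a$ and every $x\in\CS$.

\begin{Lemma}\label{stab}
Let $s=(s_1,\dots,s_m)$ be self-adjoint contractions on a finite dimensional Hilbert space $K$, let $\CS$ be the unital algebra they generate, and let $0<\eps\le1$. There is $\delta(s,\eps)>0$ with the following property. Suppose that $b_1,\dots,b_m$ are self-adjoint contractions in a von Neumann algebra $\CN$ on $H'$, and $V:K\to H'$ is an isometry with $\|b_iV-Vs_i\|<\delta(s,\eps)$. Then there are a *-homomorphism $\theta:\CS\to\CN$ and an isometry $V':K\to H'$ with
\[
\|b_i\theta(1)-\theta(s_i)\|\le\eps,\qquad\|V'-V\|\le\eps,\qquad\theta(x)V'=V'x\quad(x\in\CS).
\]
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the universal unital C*-algebra on self-adjoint contractions $u_1,\dots,u_m$, and let $\sigma:\mathcal C\to\CS$ send $u_i$ to $s_i$. Let $\psi_0$ be an order zero right inverse of $\sigma$, and $(e_n)$ a quasicentral approximate unit of $\ker\sigma$. The map $x\mapsto((1-e_n)\psi_0(x))_n$ into $\ell^\infty(\mathcal C)/c_0(\mathcal C)$ has order zero, and $u_i\psi_0(1)-\psi_0(s_i)\in\ker\sigma$. Lifting this map and taking a late coordinate gives an order zero map $\psi:\CS\to\mathcal C$ with
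\[
\|\sigma\psi-\mathrm{id}\|\le\eta,\qquad\|u_i\psi(1)-\psi(s_i)\|\le\eta,\qquad\text{where }\eta=\eps/8.
\]

Let $\pi:\mathcal C\to\CN$ send $u_i$ to $b_i$. For fixed $u\in\mathcal C$ we have $\|\pi(u)V-V\sigma(u)\|\to0$ as $\delta\to0$, uniformly in the data, since this holds for polynomials. So we can choose $\delta$ such that $\|\pi\psi(x)V-Vx\|\le2\eta\|x\|$ on $\CS$.

Let $\theta$ be the cut of $\pi\psi$ at $1/2$. The first assertion follows from \eqref{cut}. Since $|q-h|\le I-h$ and $\|(I-h)V\|\le2\eta$, we have $\|\theta(x)V-Vx\|\le4\eta\|x\|$. The average $W=\int\theta(u)Vu^*\,du$ over the unitary group of $\CS$ therefore satisfies $\|W-V\|\le4\eta$ and $\theta(x)W=Wx$. Take $V'=W|W|^{-1}$.
\end{proof}

We also need a simple estimate. Suppose that $D$ is a Dirac operator with $g=\lambda_{r+1}(D)-\lambda_r(D)>0$, and let $P$ be the spectral projection of $|D|$ for the first $r$ eigenvalues. If $a$ is Lipschitz, $e\in PH$ and $De=te$, then $(I-P)[D,a]e=(D-t)(I-P)ae$. Summing over a basis of such vectors,
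\begin{equation}\label{gap}
\|(I-P)aP\|\le\sqrt r\,L_D(a)/g.
\end{equation}

\begin{Theorem}\label{main}
The following conditions on $\CA\subset B(H)$ are equivalent.
\begin{itemize}
\item[(i)] $\CA$ is almost AF on $H$.
\item[(ii)] There are finite rank projections $P_n\nearrow I$ such that the elements of $\CA$ which commute with all but finitely many $P_n$ are dense.
\item[(iii)] For every positive sequence $(\mu_n)$ there is a Dirac operator on $H$ with $\lambda_n(D)\ge\mu_n$ for all $n$.
\end{itemize}
If $\CA$ is admissible, they are also equivalent to
\begin{itemize}
\item[(iv)] For every positive sequence $(\mu_n)$ there is a metric Dirac operator on $H$ with $\lambda_n(D)\ge\mu_n$ for all $n$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We build a tower of finite dimensional spaces, as is done in \cite{BK2} for irreducible representations, but we move the elements of $\CA$ along with it. Let $(c_i)$ be dense in the self-adjoint ball of radius $1/2$ in $\CA$, let $(\zeta_i)$ be an orthonormal basis of $H$, and put $\eps_n=2^{-n-4}$. We construct finite dimensional Hilbert spaces $0=K_0\subset K_1\subset\dots$ and isometries $V_n:K_n\to H$. For $i\le n$ we also construct self-adjoint $a_i^{(n)}\in\CA$ and self-adjoint contractions $s_i^{(n)}$ on $K_n$. With $a_n^{(n-1)}=c_n$, they will satisfy, for $i\le n$,
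\begin{itemize}
\item[(a)] $\|a_i^{(n)}-a_i^{(n-1)}\|\le4\eps_n$ and $\|V_n|K_{n-1}-V_{n-1}\|\le2\eps_n$;
\item[(b)] $s_i^{(n)}$ extends $s_i^{(n-1)}$ if $i<n$;
\item[(c)] $\dist(\zeta_i,V_nK_n)\le\eps_n$;
\item[(d)] $\|a_i^{(n)}V_n-V_ns_i^{(n)}\|<\min\{\eps_n,\delta(s^{(n)},\eps_{n+1})\}$.
\end{itemize}
By (a), all $a_i^{(n)}$ have norm at most $3/4$.

Suppose stage $n-1$ is complete, and drop its superscripts. Apply Definition \ref{almost} to $a_1,\dots,a_n$, the vectors $\zeta_1,\dots,\zeta_n$ and a basis of $V_{n-1}K_{n-1}$. We get $\CB$, $p$ and self-adjoint $b_i\in\CB$. Let $V$ be the polar part of $pV_{n-1}$. If the tolerance is small enough, $V$ is an isometry, the numbers
\[
\|a_ip-b_i\|,\qquad\|\zeta_i-p\zeta_i\|,\qquad\|V-V_{n-1}\|
\]
are at most $\eps_n$, and by (d), $\|b_iV-Vs_i\|<\delta(s,\eps_n)$ for $i<n$. Lemma \ref{stab}, for the algebra $\CB$ on $pH$, gives $\theta$ and $V'$. For $n=1$ take both to be zero. With $q=\theta(1)$ define
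\[
b_i'=\theta(s_i)+(p-q)b_i(p-q)\quad(i<n),\qquad b_n'=b_n.
\]
By \eqref{block}, $\|b_i'-b_i\|\le2\eps_n$, so these are contractions. Also $b_i'V'=V's_i$ for $i<n$.

The smallest $\CB$-invariant subspace containing $V'K_{n-1}$ and $p\zeta_1,\dots,p\zeta_n$ is finite dimensional. Extend $V'$ to a unitary $V_n$ from a space $K_n\supset K_{n-1}$ onto this subspace, and put $s_i^{(n)}=V_n^*b_i'V_n$. The self-adjoint elements
\[
d_i=b_i'+(I-p)a_i(I-p)-a_i\in\CA''
\]
satisfy $\|d_i\|\le4\eps_n$ and $(a_i+d_i)V_n=V_ns_i^{(n)}$. By Kaplansky's density theorem there are self-adjoint $d_i'\in\CA$, of norm at most $4\eps_n$, such that $a_i^{(n)}=a_i+d_i'$ satisfies (d). This completes the induction.

By (a), the $V_n$ converge on $\bigcup K_n$ to an isometry $V_\infty$, and $a_i^{(n)}$ converges to some $a_i^{(\infty)}\in\CA$. Let $P_n$ project onto $V_\infty K_n$. By (a) and (c), $P_n\nearrow I$. By (b) and (d), $a_i^{(\infty)}V_\infty=V_\infty s_i^{(n)}$ on $K_n$ for $n\ge i$, so $a_i^{(\infty)}$ commutes with these $P_n$. Since $\|a_i^{(\infty)}-c_i\|\to0$, the $a_i^{(\infty)}$ span a dense subspace.

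(ii)$\Rightarrow$(iii). As in \cite{AC}, take $D=\sum\alpha_n(P_n-P_{n-1})$ with $P_0=0$ and $\alpha_n$ increasing rapidly. For the elements in (ii), the commutator with $D$ is a finite sum.

(iii)$\Rightarrow$(i). The $r$-tuples of self-adjoint contractions on $\IC^r$ form a compact set. Cover it by finitely many open balls with centres $s$ and radii $\delta(s,1/r)/2$, and let $\delta_r$ be the least radius. Choose $D$ with $\lambda_n(D)\ge n\sum_{r<n}r/\delta_r$. Then $\lambda_{r+1}(D)-\lambda_r(D)\ge r/\delta_r$ for infinitely many $r$.

Let $a_1,\dots,a_m$ be self-adjoint Lipschitz contractions. For such an $r$, large enough, \eqref{gap} gives $\|(I-P)a_iP\|\le\delta_r$. Complete the tuple by zeros to length $r$, and let $V:\IC^r\to PH$ be unitary. For one of the centres $s$ we have $\|a_iV-Vs_i\|<\delta(s,1/r)$. Lemma \ref{stab} gives $\CB=\theta(\CS)\subset\CA''$, with unit $p$, such that $\dist(a_ip,\CB)\le1/r$ and $\|(I-p)P\|\le1/r$. As $P\to I$ strongly and the Lipschitz elements are dense, (i) follows.

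Finally, (iv) implies (iii). For the converse apply Theorem \ref{pert} with $\rho(t)=(1+t)/2$ to an operator with $\lambda_n(D)\ge2\mu_n+1$.
\end{proof}

In (iii) the eigenspaces can be chosen independently of $(\mu_n)$. In (iv) this is possible only for AF algebras, as the next theorem shows.

\begin{Theorem}\label{AF}
Let $(Q_n)_{n\ge1}$ be pairwise orthogonal nonzero projections of finite rank with sum $I$. Suppose that $D=\sum\alpha_nQ_n$ is a metric Dirac operator for $\CA$, and that for every positive sequence $(\nu_n)$ some Dirac operator $\sum\beta_nQ_n$ has $\beta_1>0$ and $\beta_{n+1}-\beta_n\ge\nu_n$ for all $n$. Then $\CA$ is AF. In particular this is so if the eigenvalues of $D$ can be increased arbitrarily without losing the spectral triple.
\end{Theorem}

\begin{proof}
Put $P_n=Q_1+\dots+Q_n$. Summation by parts on the core $\bigcup P_nH$ gives
\begin{equation}\label{parts}
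L_D(b)\le\sum_n|\alpha_{n+1}-\alpha_n|\,\|[P_n,b]\|.
\end{equation}
As in \cite{AC}, consider the increasing C*-algebras
\[
\CA_m=\{b\in\CA:[P_n,b]=0\text{ for }n\ge m\}.
\]
By \eqref{parts} and Theorem \ref{crit} their unit balls are compact, so they are finite dimensional. Suppose that some $a=a^*$ has distance greater than $\eps>0$ from their union. Choose $\kappa_n>0$ with $\sum|\alpha_{n+1}-\alpha_n|\kappa_n<\infty$. For the same reason as before, the set
\[
Z_m=\{b=b^*\in\CA:\|b-a\|\le\eps,\ \|[P_n,b]\|\le\kappa_n\text{ for }n\ge m\}
\]
is compact. It misses $\CA_m$, so on $Z_m$ the continuous function $\sup_{n\ge m}\|[P_n,b]\|$ exceeds some $\gamma_m>0$.

Put $\eps_n=\min\{\kappa_n,\gamma_1,\dots,\gamma_n\}$ and $\nu_n=n(\operatorname{rank}P_n)^{1/2}/\eps_n$. Take a self-adjoint $b$ within $\eps$ of $a$ which is Lipschitz for the corresponding $\sum\beta_nQ_n$. By \eqref{gap} there is $m$ with $\|[P_n,b]\|\le\eps_n$ for $n\ge m$. Then $b\in Z_m$ and $\sup_{n\ge m}\|[P_n,b]\|\le\gamma_m$, a contradiction.
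\end{proof}

\section{C*-algebras of finite decomposition rank}

Following Kirchberg and Winter \cite{KW}, $\CA$ has \emph{decomposition rank} at most $d$ if its identity map is a pointwise norm limit of compositions
\[
\CA\xrightarrow{\ \alpha\ }\CS_0\oplus\dots\oplus\CS_d\xrightarrow{\ \beta\ }\CA
\]
of completely positive contractions, where each $\CS_l$ is finite dimensional and $\beta|\CS_l$ has order zero. It has \emph{locally finite decomposition rank} if each finite subset lies arbitrarily close to a C*-subalgebra of finite decomposition rank \cite{Wi}. Such algebras are nuclear. All separable approximately subhomogeneous algebras belong to this class \cite{NW}.

The proof below adapts the exhaustion argument by which Winter \cite{Wi} obtains tracial rank zero. Since we work in $\CA''$, no assumption of simplicity, real rank or comparison is needed.

\begin{Theorem}\label{dr}
Let $\CA\subset B(H)$ have locally finite decomposition rank.
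\begin{itemize}
\item[(i)] $\CA$ is almost AF on $H$.
\item[(ii)] Suppose that $\CA$ has a separating vector or contains no nonzero compact operator. Then for every positive sequence $(\mu_n)$ there is a metric Dirac operator on $H$ with $\lambda_n(D)\ge\mu_n$. In particular there is one which is $p$-summable for all $p>0$.
\end{itemize}
\end{Theorem}

\begin{proof}
In (ii) the algebra is admissible, so by Theorem \ref{main} it suffices to prove (i). A C*-subalgebra which nearly contains $I$ does contain it, and Definition \ref{almost} is local. So we may assume that $\CA$ has decomposition rank $d<\infty$.

Let $\phi$ be an average of finitely many vector states on $\CA''$. Consider sequences of finite dimensional algebras $\CB_n\subset\CA''$, possibly zero, with units $p_n$, such that $\dist(ap_n,\CB_n)\to0$ for all $a\in\CA$ and $\phi(I-p_n)$ converges. Let $c$ be the infimum of the limits. We must show that $c=0$. By a diagonal argument the infimum is attained by some sequence, which we fix. Note that $\|[p_n,a]\|\to0$ for $a\in\CA$.

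Let $F$ be a finite set of self-adjoint contractions and $0<\eta<1/2$. Choose $\alpha,\beta$ such that $\beta\alpha$ moves $I$, $a$ and $a^2$ by at most $\eta$, for $a\in F$. With $x=\alpha(a)$, the Schwarz inequality gives
\[
0\le\beta(x^2)-\beta(x)^2\le\beta\alpha(a^2)-\beta(x)^2\le3\eta I.
\]
Let $1_l$ be the unit of $\CS_l$. By Stinespring's theorem $\|\beta(x1_l)-\beta(x)\beta(1_l)\|\le\sqrt{3\eta}$, so
\[
\|a\beta(1_l)-\beta(x1_l)\|\le\kappa:=\eta+\sqrt{3\eta}.
\]
Moreover $\sum_l\beta(1_l)\ge\beta\alpha(I)\ge I/2$.

Put $\CN_n=(I-p_n)\CA''(I-p_n)$. Compression defines a *-homomorphism $\CA\to\prod\CN_n/\bigoplus\CN_n$. Compose it with $\beta|\CS_l$ and lift the result to order zero maps $\psi_{l,n}:\CS_l\to\CN_n$. As $n\to\infty$,
\[
\|a\psi_{l,n}(1_l)-\psi_{l,n}(x1_l)\|\le\kappa+o(1),\qquad\sum_l\phi(\psi_{l,n}(1_l))\ge\frac c2-o(1).
\]
Let $t=1/(4d+4)$. For each $n$ choose $l$ such that $h=\psi_{l,n}(1_l)$ has $\phi(h)\ge2tc-o(1)$. Let $\theta$ be the cut of $\psi_{l,n}$ at $t$, with unit $q\le I-p_n$. From $h\le q+t(I-p_n)$ we get $\phi(q)\ge tc-o(1)$. The algebra $\CB=\CB_n\oplus\theta(\CS_l)$ has unit $p=p_n+q$, and by \eqref{cut}
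\[
\dist(ap,\CB)\le\kappa/t+o(1)\quad(a\in F),\qquad\phi(I-p)\le(1-t)c+o(1).
\]
Since $F$ and $\eta$ are arbitrary and $t$ is fixed, $c\le(1-t)c$. Hence $c=0$.
\end{proof}

\begin{Remark}
In particular $C[0,1]$ on $L^2[0,1]$ satisfies Theorem \ref{main}(ii). So in \cite[Theorem 2.3]{AC} it is essential that the separating vector be an eigenvector, and in Theorem \ref{AF} the metric hypothesis cannot be dropped.

Conversely, suppose that $\CA$ satisfies Theorem \ref{main}(iii) on the GNS space of every faithful state. Every cyclic representation is contained in such a space, and being almost AF passes to subrepresentations. By Theorem \ref{main}(ii), all cyclic representations of $\CA$ are then quasidiagonal. So some finiteness hypothesis on all quotients is unavoidable in Theorem \ref{dr}.
\end{Remark}

\section{Inner quasidiagonal C*-algebras}

We finally allow the faithful representation to vary. A representation is \emph{quasidiagonal} if there are finite rank projections which tend strongly to $I$ and asymptotically commute in norm with its range. Inner quasidiagonal algebras were introduced in \cite{BK1}. We only use \cite[Theorem 1.2]{BK2}: a separable C*-algebra is inner quasidiagonal if and only if it has a separating family of quasidiagonal irreducible representations. The class contains all residually finite dimensional algebras and all simple quasidiagonal ones.

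\begin{Theorem}\label{iqd}
For a separable unital C*-algebra $\CA$ the following are equivalent.
\begin{itemize}
\item[(i)] $\CA$ is inner quasidiagonal.
\item[(ii)] In some faithful representation, $\CA$ has metric Dirac operators with $\lambda_n(D)\ge\mu_n$ for every positive sequence $(\mu_n)$.
\item[(iii)] $\CA$ has a $p$-summable metric spectral triple for every $p>0$.
\item[(iv)] $\CA$ has a spectral triple with $\sup_n\lambda_n(D)/n=\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (i). Take a countable separating family of pairwise inequivalent quasidiagonal irreducible representations, on spaces $H_k$. On $H=\bigoplus H_k\otimes\ell^2$ we have $\CJ=0$ and $\CA''=\prod B(H_k)\otimes I$. Finite sums of algebras $p_kB(H_k)p_k\otimes I$, with $p_k$ given by quasidiagonality, show that $\CA$ is almost AF on $H$. So (ii) follows from Theorem \ref{main}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, the last with $p=1$.

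Assume (iv). Disintegration over a maximal abelian subalgebra of $\CA'$ gives $H=\int^\oplus H_x\,d\nu(x)$ and $a=\int^\oplus\pi_x(a)\,d\nu(x)$, with almost all $\pi_x$ irreducible \cite[8.5.2]{Di}. We show that almost all $\pi_x$ are quasidiagonal, which proves (i).

Let $(e_l)$ be an orthonormal basis of eigenvectors of $D$. Let $K$ be the span of those with eigenvalue in $(-\lambda,\lambda)$, and $N=\dim K$. By (iv), $N/\lambda\to0$ along some sequence $\lambda\to\infty$. Put $T=f(D/\lambda)$, where $f(t)=\max\{0,\min\{1,2-2|t|\}\}$. Let $a$ be a self-adjoint Lipschitz contraction. Each matrix entry of $[T,a]$ is at most $2/\lambda$ times that of $[D,a]$ in modulus, and the nonzero ones lie in $N$ rows and $N$ columns. So in Hilbert--Schmidt norm
\[
\|[T,a]\|_2\le\sqrt{8N}\,L_D(a)/\lambda.
\]
Let $s$ be the compression of $a$ to $K$, and define $V_x:K\to H_x$ by $V_xe_l=(Te_l)(x)$. Then
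\begin{equation}\label{fibre}
\int\|\pi_x(a)V_x-V_xs\|_2^2\,d\nu(x)\le\|[T,a]\|_2^2.
\end{equation}
For a self-adjoint finite rank operator $Z$ and any $y$, comparison of matrix entries gives $\|[\,|Z|,y]\|_2\le\|[Z,y]\|_2$. Apply this to $Z=\left(\begin{smallmatrix}0&V_x\\V_x^*&0\end{smallmatrix}\right)$ and $y=\pi_x(a)\oplus s$. For $h_x=(V_xV_x^*)^{1/2}$ we get
\[
\|[h_x,\pi_x(a)]\|_2\le\sqrt2\,\|\pi_x(a)V_x-V_xs\|_2.
\]
We now integrate over spectral projections, as in \cite{Co1}. Let $p_{x,t}=1_{(t,\infty)}(h_x)$. Let $(a_{ij})$ be the matrix of $\pi_x(a)$ in an eigenbasis of $h_x$, with eigenvalues $t_i$. At most $N$ of these are nonzero, so by the Cauchy--Schwarz inequality
\begin{align*}
g_{a,\lambda}(x):=\int_0^\infty\|[p_{x,t},\pi_x(a)]\|_2^2\,dt&=\sum_{i,j}|t_i-t_j|\,|a_{ij}|^2\\
&\le\sqrt{2N}\,\|[h_x,\pi_x(a)]\|_2.
\end{align*}
With \eqref{fibre} this gives $\|g_{a,\lambda}\|_{L^2(\nu)}\le6L_D(a)N/\lambda$.

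Fix self-adjoint Lipschitz contractions $a_i$ with dense span. Along a subsequence of the $\lambda$'s, $g_{a_i,\lambda}(x)\to0$ for all $i$ and almost all $x$. Fix such an $x$ for which the vectors $e_l(x)$ are total in $H_x$. Given $m$ and $\eps>0$, take $\lambda$ so large that $\sum_{i\le m}g_{a_i,\lambda}(x)<\eps^3$ and $Te_l=e_l$ for $l\le m$. For some $t\in(0,\eps)$ we then have $\|[p_{x,t},\pi_x(a_i)]\|<\eps$ for all $i\le m$. Also, for $l\le m$,
\[
\|(I-p_{x,t})e_l(x)\|\le\|(I-p_{x,t})V_x\|\le t<\eps.
\]
Since $p_{x,t}$ has finite rank, $\pi_x$ is quasidiagonal.
\end{proof}

\begin{Remark}
The threshold in (iv) is sharp. The Toeplitz algebra is not quasidiagonal, and the number operator is a Dirac operator for it with $\lambda_n=n$. There are also quasidiagonal algebras which are not inner quasidiagonal \cite{BK1}. For these, no choice of the triples in \cite{SZ} can be $1$-summable.

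We have not decided whether the same threshold holds in a fixed representation, that is, whether a single $1$-summable Dirac operator on $H$ forces $\CA$ to be almost AF on $H$.
\end{Remark}

\begin{thebibliography}{BK2}

\bibitem[AC]{AC} C. Antonescu, E. Christensen, \emph{Spectral triples for AF C*-algebras and metrics on the Cantor set}, arXiv:math/0309044.

\bibitem[BD]{BD} J. Bassi, L. D\k{a}browski, \emph{Spectral triples on the Jiang--Su algebra}, arXiv:1709.08227.

\bibitem[BK1]{BK1} B. Blackadar, E. Kirchberg, \emph{Inner quasidiagonality and strong NF algebras}, Pacific J. Math. \textbf{198} (2001), 307--329.

\bibitem[BK2]{BK2} B. Blackadar, E. Kirchberg, \emph{Irreducible representations of inner quasidiagonal C*-algebras}, Canad. Math. Bull. \textbf{54} (2011), 385--395; arXiv:0711.4949.

\bibitem[BR]{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

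\bibitem[CE]{CE} M.-D. Choi, E. G. Effros, \emph{The completely positive lifting problem for C*-algebras}, Ann. of Math. \textbf{104} (1976), 585--609.

\bibitem[CI]{CI} E. Christensen, C. Ivan, \emph{Sums of two-dimensional spectral triples}, Math. Scand. \textbf{100} (2007), 35--60.

\bibitem[Co1]{Co1} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[Co2]{Co2} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem[Da]{Da} K. R. Davidson, \emph{C*-Algebras by Example}, Fields Inst. Monographs 6, Amer. Math. Soc., 1996.

\bibitem[Di]{Di} J. Dixmier, \emph{C*-Algebras}, North-Holland, 1977.

\bibitem[KW]{KW} E. Kirchberg, W. Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85.

\bibitem[Li]{Li} H. Lin, \emph{Tracially AF C*-algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 693--722.

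\bibitem[Lo]{Lo} T. A. Loring, \emph{Lifting Solutions to Perturbing Problems in C*-Algebras}, Fields Inst. Monographs 8, Amer. Math. Soc., 1997.

\bibitem[NW]{NW} P. W. Ng, W. Winter, \emph{A note on subhomogeneous C*-algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{28} (2006), 91--96.

\bibitem[Pav]{Pav} B. Pavlovi\'c, \emph{Defining metric spaces via operators from unital C*-algebras}, Pacific J. Math. \textbf{186} (1998), 285--313.

\bibitem[Po]{Po} S. Popa, \emph{On local finite dimensional approximation of C*-algebras}, Pacific J. Math. \textbf{181} (1997), 141--158.

\bibitem[Ri]{Ri} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem[SZ]{SZ} A. Skalski, J. Zacharias, \emph{A note on spectral triples and quasidiagonality}, arXiv:0810.5363.

\bibitem[Vo1]{Vo1} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

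\bibitem[Vo2]{Vo2} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\bibitem[Wi]{Wi} W. Winter, \emph{Simple C*-algebras with locally finite decomposition rank}, J. Funct. Anal. \textbf{243} (2007), 394--425.

\bibitem[WZ]{WZ} W. Winter, J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}
\end{document}
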